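\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\dG}{\mathcal{G}}

\begin{document}
\title{Triangles and odd cycles in regular graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t(n,k)$ be the least number of triangles in a $k$-regular graph on $n$ vertices. Cambie, de Joannis de Verclos and Kang conjectured that $t(n,k)=\frac k4(3k-n-1)$ whenever $n$ is odd, $k$ is even and $\frac{2n}5<k<\frac n2$. Extending work of Lo, this was verified for $n\ge10^9$ by He, Hou, Ma and Xie. We prove the conjecture for every $n$, including the description of the extremal graphs. For each fixed $\ell\ge2$, we also determine the least number of $(2\ell+1)$-cycles in a $k$-regular graph of odd order $n$ with $\frac{2n}{2\ell+3}<k<\frac n2$, up to an error of $o(n^{2\ell})$.
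\end{abstract}

\section{Introduction}
This paper concerns the triangles that are forced in a regular graph by the parity of its order. Write $t(n,k)$ for the smallest number of triangles that a $k$-regular graph on $n$ vertices can have. If $n$ is even and $k\le\frac n2$, bipartite graphs show that $t(n,k)=0$. If $n$ is odd, then $k$ must be even, and no regular graph of positive degree is bipartite. The theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} then gives $t(n,k)>0$ as soon as $k>\frac{2n}5$, and this threshold is sharp (see \cite{CdVK}). The first exact result above the threshold is due to Lo. It involves a family $\dG(n,k)$, described in Definition~\ref{dfn:family}.

\begin{thm}[Lo \cite{Lo}]
Let $n\ge10^7$ be odd and let $k$ be even, with $\frac{2n}5+\frac{12\sqrt n}5<k<\frac n2$. Then $t(n,k)=\frac k4(3k-n-1)$, and every extremal graph lies in $\dG(n,k)$.
\end{thm}

Cambie, de Joannis de Verclos and Kang \cite{CdVK} showed that $t(n,k)\ge\frac{n^2}{300}$ whenever $n$ is odd and $k>\frac{2n}5$. They proposed that neither the term $\frac{12\sqrt n}5$ nor the lower bound on $n$ is needed.

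\begin{conjecture}[{\cite[Conjecture 20]{CdVK}}]\label{conj}
If $n$ is odd, $k$ is even and $\frac{2n}5<k<\frac n2$, then $t(n,k)=\frac k4(3k-n-1)$, and every extremal graph lies in $\dG(n,k)$.
\end{conjecture}

The case $n=2k+1$ is treated in \cite{CdVK}, and He, Hou, Ma and Xie \cite{HHMX} proved the conjecture for $n\ge10^9$. For $n=2k+3$ and $k\ge16$, the weaker estimate $t(n,k)\ge\frac{3k}2+3$ was obtained recently by Chen, Gong, Lu, Tu and Yuan \cite{CGLTY}. Our main theorem settles Conjecture~\ref{conj} in full.

\begin{thm}\label{thm:main}
Let $n$ be odd and let $k$ be even, with $\frac{2n}5<k<\frac n2$. Then every $k$-regular graph on $n$ vertices has at least $\frac k4(3k-n-1)$ triangles, with equality if and only if it belongs to $\dG(n,k)$.
\end{thm}

Like the proofs in \cite{Lo,HHMX}, ours counts the triangles on the edges missed by a maximum cut. Those proofs first need to know that only $O(k^{3/2})$ edges are missed. We replace this stability step by an inequality that holds for every regular graph and remains effective when quadratically many edges are missed. As a consequence of Theorem~\ref{thm:main}, the following bound, proved in \cite{HHMX} for $n\ge10^9$, holds for all orders.

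\begin{corollary}\label{cor}
If $n$ is odd, $k$ is even and $\frac{2n}5<k<n$, then $t(n,k)\ge\frac{(n+1)^2}{50}$. Equality holds exactly when $k=\frac{2(n+1)}5$.
\end{corollary}

He, Hou, Ma and Xie also asked for the corresponding minimum for longer odd cycles. Let $t_{2\ell+1}(n,k)$ be the least number of copies of $C_{2\ell+1}$ in a $k$-regular graph on $n$ vertices. For large odd $n$, this number is positive once $k>\frac{2n}{2\ell+3}$, and that threshold is sharp \cite{CdVK}. We determine the term of order $n^{2\ell}$ throughout the range of their question.

\begin{thm}\label{thm:cycles}
Fix $\ell\ge2$. Let $n$ be odd and let $k$ be even, with $\frac{2n}{2\ell+3}<k<\frac n2$, and put $p=\frac n2-k$. Then $t_{2\ell+1}(n,k)=\Lambda+o(n^{2\ell})$, uniformly in $k$, where
\[
\Lambda=\begin{cases}
\frac{k^2}{2n}\left(k^{2\ell-1}+p^{2\ell-1}\right)-\frac k2\,p^{2\ell-1}&\text{if }k\ge\frac n3,\\[4pt]
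\frac{k^3}{2n}\left(k^{2\ell-2}-p^{2\ell-2}\right)&\text{if }\frac n4\le k\le\frac n3,\\[4pt]
0&\text{if }k\le\frac n4.
\end{cases}
\]
\end{thm}

Section~\ref{sec:prelim} fixes notation and describes $\dG(n,k)$. In Section~\ref{sec:main} we state the inequality mentioned above (Theorem~\ref{thm:cut}) and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor} from it. The inequality is proved in Section~\ref{sec:cut}, and Theorem~\ref{thm:cycles} in Section~\ref{sec:cycles}. We close with some remarks.

\section{Preliminaries}\label{sec:prelim}
All graphs are finite and simple. For a graph $G$, we write $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of $v$, and $\Delta(G)$ for the maximum degree. The number of edges inside a set $X$ is $e(X)$, and the number between disjoint sets $X$ and $Y$ is $e(X,Y)$. Following \cite{HHMX}, $T(G)$ is the number of triangles of $G$, while $T(v)$ and $T(uv)$ count those through the vertex $v$ and the edge $uv$. For a graph $H$, put
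\[
\phi(H)=\sum_{v\in V(H)}d_H(v)^2=\sum_{uv\in E(H)}\big(d_H(u)+d_H(v)\big),\qquad
\sigma(H)=\sum_{K}\sum_{v\in K}d_H(v),
\]
where $K$ runs over the triangles of $H$.

Throughout the paper, $k$ is a positive even integer and $r=\frac k2$. If $G$ is $k$-regular, then any partition $V(G)=X\cup Y$ satisfies $k|X|-2e(X)=e(X,Y)=k|Y|-2e(Y)$, so
\begin{equation}\label{eq:balance}
e(X)-e(Y)=r\big(|X|-|Y|\big).
\end{equation}
The partition is a \emph{maximum cut} if $e(X,Y)$ is as large as possible. In that case we call $H=G[X]\cup G[Y]$ its \emph{inner graph}, and we write $D=e(X)+e(Y)$. Thus $D$ is the least number of edges whose deletion makes $G$ bipartite. Moving one vertex to the other side cannot enlarge the cut, so $\Delta(H)\le r$. If $G$ has odd order, then \eqref{eq:balance} gives $D\ge r$.

The extremal family goes back to \cite{Lo}. We describe it as follows.

\begin{dfn}\label{dfn:family}
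Let $n$ be odd with $\frac{2n}5<k<\frac n2$, and put $s=\frac{3k-n-1}2$. Take a vertex $z$ and disjoint sets $A,B,A',B'$ with $|A|=|B|=r$ and $|A'|=|B'|=\frac{n-1}2-r$. Join $z$ to all of $A\cup B$, join $A$ completely to $B'$, and join $B$ completely to $A'$. Finally, place an $s$-regular bipartite graph between $A$ and $B$, and an $r$-regular bipartite graph between $A'$ and $B'$. The graphs obtained in this way form the family $\dG(n,k)$.
\end{dfn}

The family is nonempty, since $0<s<r\le|A'|$. Its members are $k$-regular, and their triangles correspond to the edges between $A$ and $B$. So each member has $rs=\frac k4(3k-n-1)$ triangles.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{sec:main}
The proof rests on the following inequality, in which $n$ and $k$ need not be related in any way.

\begin{thm}\label{thm:cut}
Let $G$ be a $k$-regular graph on $n$ vertices, let $H$ be the inner graph of a maximum cut of $G$, and let $D=e(H)$. Then
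\[
k\big(T(G)-T(H)\big)+\sigma(H)\ge D\big(r(3k-n)-D\big).
\]
\end{thm}

Equality holds both for the members of $\dG(n,k)$ and for the balanced blow-up of $C_5$, which is why one inequality can handle both structures. The right-hand side is concave in $D$. So a graph with few triangles has $D$ close to one of the two ends of the interval $[0,r(3k-n)]$. We exclude the upper end using the cut defined by the neighborhood of a vertex, a device of Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}. The next lemma supplies a suitable vertex in the tightest case. Its first step sharpens an observation from \cite{CdVK}.

\begin{lem}\label{lem:vertex}
Let $G$ be a $k$-regular graph on $n$ vertices, and suppose that $s=\frac{3k-n-1}2>0$. If $T(v)\ge\frac s3$ for every vertex $v$, then $T(G)\ge\frac{5ns}{21}$.
\end{lem}

\begin{proof}
Let $v_1v_2v_3$ be a triangle with $T(v_1)\le T(v_2)\le T(v_3)$. Inclusion--exclusion for the three neighborhoods gives
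\[
T(v_1v_2)+T(v_1v_3)+T(v_2v_3)\ge3k-n=2s+1.
\]
Also $T(v_1)\ge T(v_1v_2)+T(v_1v_3)-1$ and $T(v_2)\ge T(v_1v_2)+T(v_2v_3)-1$. Since $T(v_1v_2)\ge1$, it follows that $T(v_1)+T(v_2)\ge2s$.

Put $x=T(v_1)$. If $x\ge s$, then $\sum_{i}1/T(v_i)\le3/s$. Otherwise $\frac s3\le x<s$, and by convexity
\[
\sum_{i=1}^3\frac1{T(v_i)}\le\frac1x+\frac2{2s-x}\le\max\Big\{\frac{21}{5s},\frac3s\Big\}=\frac{21}{5s}.
\]
Every vertex lies in a triangle, so the left-hand side, summed over all triangles, equals $n$. Hence $n\le\frac{21}{5s}T(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:cut}]
Put $w=3k-n$ and $s=\frac{w-1}2$. The hypotheses say that $4r+1\le n\le5r-1$. Hence $r\ge2$, and $w$ is an odd integer with $r+1\le w\le2r-1$. Let $G$ be a $k$-regular graph on $n$ vertices with $T(G)\le rs$. It suffices to show that $G\in\dG(n,k)$.

Fix a maximum cut $X\cup Y$ with $|X|>|Y|$, let $H$ be its inner graph, and write $D=\beta r$. By \eqref{eq:balance},
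\begin{equation}\label{eq:beta}
1\le|X|-|Y|\le\beta.
\end{equation}

\begin{claim}\label{clm:upper}
Either $\beta\le w-2$, or $w\ge9$ and $\beta<w-\frac53$.
\end{claim}

\begin{proof}
Choose a vertex $v$ for which $\tau=T(v)$ is smallest. The set $N_G(v)$ spans $\tau$ edges. By \eqref{eq:balance}, its complement spans $\tau+r(n-2k)$ edges. As $n-2k=2r-w$, we obtain
\[
\beta\le2r-w+\frac{2\tau}r.
\]
If $w\ge r+2$, then $2r-w\le w-4$ and $\tau\le\frac{3rs}n<r$, so $\beta<w-2$.

Now let $w=r+1$. Then $2r-w=w-2$, $s=\frac r2$ and $n=5r-1>\frac{21r}5$. Therefore $T(G)\le rs<\frac{5ns}{21}$, and Lemma~\ref{lem:vertex} gives $\tau<\frac r6$. This yields $\beta<w-\frac53$. If $w\le7$, then $r\le6$, so $\tau=0$ and $\beta\le w-2$.
\end{proof}

\begin{claim}\label{clm:one}
We have $\beta=1$.
\end{claim}

\begin{proof}
Suppose that $\beta>1$. Claim~\ref{clm:upper} then forces $w\ge5$, so $s\ge2$ and $r\ge3$. Consider the sum of the $H$-degrees of the vertices of a triangle of $H$. It is at most $3r$. It counts the three edges of the triangle twice and every other edge of $H$ at most once, so it is also at most $D+3\le(\beta+1)r$. Thus $\sigma(H)\le crT(H)$, where $c=\min\{3,\beta+1\}>2$. Dividing the inequality of Theorem~\ref{thm:cut} by $r$, we get
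\begin{equation}\label{eq:key}
r\beta(w-\beta)\le2\big(T(G)-T(H)\big)+cT(H)\le cT(G)\le crs.
\end{equation}
We distinguish three ranges of $\beta$.

If $1<\beta<2$, then $\beta(w-\beta)-cs=(\beta-1)(s-\beta)>0$, contrary to \eqref{eq:key}.

If $\beta>w-2$, then $c=3$. By Claim~\ref{clm:upper}, $w\ge9$ and
\[
\beta(w-\beta)>\tfrac53\big(w-\tfrac53\big)>\tfrac32(w-1)=cs,
\]
which again contradicts \eqref{eq:key}.

Finally, let $2\le\beta\le w-2$. Then $c=3$ and $\beta(w-\beta)\ge2(w-2)\ge\frac32(w-1)=cs$, so equality holds throughout \eqref{eq:key}. This means that $T(H)=T(G)=rs>0$. Take a triangle of $H$. Each of its vertices has at least $r$ neighbors on the other side of the cut. These three sets of neighbors are disjoint, because every triangle of $G$ lies in $H$. Hence one side of the cut has at least $3r$ vertices. But \eqref{eq:beta} gives $2|X|\le n+w-2=6r-2$, a contradiction.
\end{proof}

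By Claim~\ref{clm:one}, \eqref{eq:beta} and \eqref{eq:balance}, we have $|Y|=\frac{n-1}2$, $e(X)=r$ and $e(Y)=0$. Each edge $uv$ of $H$ satisfies $d_H(u)+d_H(v)\le r+1$, so
\begin{equation}\label{eq:edge}
|N_G(u)\cap N_G(v)\cap Y|\ge2k-d_H(u)-d_H(v)-|Y|\ge2k-(r+1)-\frac{n-1}2=s.
\end{equation}
Consequently $T(G)\ge rs+T(H)$. It follows that $H$ is triangle-free and that equality holds throughout \eqref{eq:edge} for every edge of $H$. In particular, any two edges of $H$ meet, so these edges form a star.

Let $z$ be the center of this star and $A$ its set of $r$ leaves. Put $B=N_G(z)\cap Y$, $A'=X\setminus(A\cup\{z\})$ and $B'=Y\setminus B$, and note that $|B|=r$. Equality in \eqref{eq:edge} shows that each vertex of $A$ is adjacent to all of $B'$ and to exactly $s$ vertices of $B$. Each vertex of $B$ has at least $k-1-|A'|=s$ neighbors in $A$. Since $e(A,B)=rs$, it has exactly $s$, and it is adjacent to all of $A'$. By regularity, the bipartite graph between $A'$ and $B'$ is $r$-regular. Hence $G\in\dG(n,k)$.
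\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The integer $\frac{5k}2$ exceeds $n$, so $k\ge\frac{2(n+1)}5$. For $k<\frac n2$ we apply Theorem~\ref{thm:main}: the function $\frac k4(3k-n-1)$ is strictly increasing for $k\ge\frac{2(n+1)}5$, and its value at $\frac{2(n+1)}5$ is $\frac{(n+1)^2}{50}$. For $k>\frac n2$ every edge lies in a triangle, so $t(n,k)\ge\frac{nk}6\ge\frac{n(n+1)}{12}>\frac{(n+1)^2}{50}$. Lastly, if $k=\frac{2(n+1)}5$, then $n\ge9$ and so $k<\frac n2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cut}}\label{sec:cut}
Lo \cite{Lo} uses a sharp bound on $\phi(F)$ for graphs $F$ with $\Delta(F)\le r$, which requires $r>4500$ and $r\le e(F)<\frac65r$. The following bound has no such restrictions. Its proof extends the known inequality $\sum_{uv\in E(F)}d_F(u)d_F(v)\le e(F)^2$ for triangle-free graphs (see \cite{Zhou}).

\begin{lem}\label{lem:phi}
If $F$ is a graph with $m$ edges and $\Delta(F)\le r$, then
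\[
2r\,\phi(F)\le2r^2m+2m^2+\sigma(F).
\]
\end{lem}

\begin{proof}
Write $d=d_F$. Summing $(r-d(u))(r-d(v))\ge0$ over the edges $uv$ of $F$ gives
\[
r\,\phi(F)\le r^2m+\sum_{uv\in E(F)}d(u)d(v).
\]
For a vertex $v$, let $T_F(v)$ be the number of triangles of $F$ through $v$. The sum $\sum_{u\in N_F(v)}d(u)$ counts the $T_F(v)$ edges inside $N_F(v)$ twice, and every other edge at most once. Therefore
\[
2\sum_{uv\in E(F)}d(u)d(v)=\sum_vd(v)\sum_{u\in N_F(v)}d(u)\le\sum_vd(v)\big(m+T_F(v)\big)=2m^2+\sigma(F).
\]
The two estimates together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $X\cup Y$ be the cut, and put $a=e(X)$ and $b=e(Y)$, so that $D=a+b$. A triangle of $G$ that is not in $H$ has exactly one edge in $H$. The ends of an edge $uv$ inside $X$ have at least $2k-|Y|-d_H(u)-d_H(v)$ common neighbors in $Y$, and similarly for edges inside $Y$. Hence
\begin{equation}\label{eq:cross}
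T(G)-T(H)\ge2kD-\big(a|Y|+b|X|\big)-\phi(H).
\end{equation}
By \eqref{eq:balance}, we have $k|X|=rn+(a-b)$ and $k|Y|=rn-(a-b)$, so
\[
k\big(a|Y|+b|X|\big)=rnD-(a-b)^2.
\]
Since $\Delta(H)\le r$, Lemma~\ref{lem:phi} applies to both $G[X]$ and $G[Y]$, and gives
\[
k\,\phi(H)\le2r^2D+2a^2+2b^2+\sigma(H).
\]
Multiplying \eqref{eq:cross} by $k$ and substituting, we find
\begin{align*}
k\big(T(G)-T(H)\big)+\sigma(H)&\ge(2k^2-rn-2r^2)D+(a-b)^2-2a^2-2b^2\\
&=r(3k-n)D-D^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:cycles}
In this section $\ell\ge2$ is fixed, $L=2\ell-1$, and implicit constants may depend on $\ell$. Put
\[
\lambda=\frac kn\big(k^L+p^L\big)-p^{L-1}\min\{p,r\}.
\]
Using $k+p=\frac n2$, one checks that $\Lambda=r\lambda$ for $k\ge\frac n4$. We show that in a nearly bipartite graph, almost every edge of the inner graph lies in at least $\lambda-o(n^L)$ cycles of length $2\ell+1$. The only other structure that can occur is a near blow-up of $C_7$ when $\ell=2$, and we treat it separately.

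We need two standard results.
\begin{itemize}
\item The Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES}: for $j\ge1$, a non-bipartite graph on $n$ vertices with minimum degree greater than $\frac{2n}{2j+3}$ has an odd cycle of length at most $2j+1$.
\item The graph removal lemma (see \cite{CF}), in the following form: for fixed $j\ge3$, if an $n$-vertex graph has $o(n^j)$ closed walks of length $j$, then all of them can be destroyed by deleting $o(n^2)$ edges. To obtain this form, replace every vertex by $j$ independent copies, apply the usual removal lemma for $C_j$, and delete each original edge that has a deleted copy.
\end{itemize}

For a bipartite graph $F$ with given parts, let $\overline F$ be its bipartite complement. Let $W_j(u,v)$ and $\overline W_j(u,v)$ be the numbers of walks of length $j$ from $u$ to $v$ in $F$ and in $\overline F$.

\begin{lem}\label{lem:walks}
Let $0<\eta\le1$. Suppose that both parts of $F$ have size $\frac n2+O(\eta n)$ and that all degrees in $F$ are $k+O(\eta n)$. Then, for $u$ and $v$ in different parts,
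\[
W_L(u,v)=\frac2n\big(k^L+p^L\big)-\overline W_L(u,v)+O(\eta n^{L-1}).
\]
\end{lem}

\begin{proof}
Put $c_j=\frac2n(k^j-(-p)^j)$, so that $c_1=1$ and $c_{j+1}=k^j-pc_j$. We prove by induction on $j\le L$ that
\[
W_j(u,v)=c_j+(-1)^j\,\overline W_j(u,v)+O(\eta n^{j-1})
\]
whenever $u$ and $v$ lie in different parts for odd $j$, and in the same part for even $j$. The case $j=1$ is clear. For the inductive step, write
\[
W_{j+1}(u,v)=\sum_{x}W_j(u,x)-\sum_{x\in N_{\overline F}(v)}W_j(u,x),
\]
where the first sum is over the part not containing $v$. That sum counts all walks of length $j$ from $u$, so it is $k^j+O(\eta n^j)$. All degrees in $\overline F$ are $p+O(\eta n)$, so by induction the second sum is $pc_j+(-1)^j\,\overline W_{j+1}(u,v)+O(\eta n^j)$.
\end{proof}

\subsection{The upper bound}
Put $q=\frac{n-1}2-k=p-\frac12$. We choose a $k$-regular bipartite graph $F$ with parts $X,Y$ of size $k+q$, and sets $A=\{a_1,\dots,a_r\}\subseteq X$ and $B=\{b_1,\dots,b_r\}\subseteq Y$. We then modify $F$ so as to lower the degrees in $A\cup B$ by one.

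\begin{itemize}
\item[(i)] If $q<r$, let $\overline F$ consist of a $q$-regular graph between $A$ and $B$ and a $q$-regular graph between $X\setminus A$ and $Y\setminus B$. Then $\sum_{a\in A,\,b\in B}\overline W_L(a,b)=rq^L$. Delete from $F$ a perfect matching between $A$ and $B$.
\item[(ii)] If $r\le q\le k$, take sets $A\subseteq P\subseteq X$ and $B\subseteq Q\subseteq Y$ with $|P|=|Q|=q$. Let $\overline F$ be complete between $P$ and $Q$, and $q$-regular between $X\setminus P$ and $Y\setminus Q$. Then $\sum_{a\in A,\,b\in B}\overline W_L(a,b)=r^2q^{L-1}$. Choose a matching $x_1y_1,\dots,x_ry_r$ of $\overline F$ with $x_i\in X\setminus P$ and $y_i\in Y\setminus Q$. For each $i$, replace the edges $a_iy_i$ and $b_ix_i$ of $F$ by $x_iy_i$.
\item[(iii)] If $q>k$, let $F$ be the disjoint union of $K_{k,k}$, which contains $A$, and a $k$-regular bipartite graph on $2q$ vertices, which contains $B$. Then $W_L(a,b)=0$ for all $a\in A$ and $b\in B$. Choose matchings $\{a_iy_i\}$ and $\{b_ix_i\}$ in $F$, and make the same replacement as in (ii).
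\end{itemize}

In each case, add a vertex $z$ joined to $A\cup B$. The resulting graph $G$ is $k$-regular on $n$ vertices, and $G-z$ is bipartite with parts $X$ and $Y$. So every $(2\ell+1)$-cycle of $G$ consists of $z$ and a path of length $L$ from $A$ to $B$. Only $O(n^L)$ such paths use an edge $x_iy_i$. By Lemma~\ref{lem:walks} with $\eta=1/n$, the number of $(2\ell+1)$-cycles is therefore at most
\[
\sum_{a\in A,\,b\in B}W_L(a,b)+O(n^L)=\Lambda+O(n^{2\ell-1}).
\]

\subsection{The lower bound}
Suppose that the lower bound fails. Then there are $\gamma>0$ and a sequence of graphs $G$, with $n\to\infty$ and $n,k$ as in the theorem, each having at most $\Lambda-\gamma n^{2\ell}$ cycles of length $2\ell+1$. Passing to a subsequence, assume that $k/n\to\kappa$. Since $\Lambda\ge\gamma n^{2\ell}$, we have $\kappa>\frac14$ and $\lambda=\Omega(n^L)$.

The graph $G$ has $O(n^{2\ell})$ closed walks of length $2\ell+1$. Destroy them by deleting $\rho n^2$ edges, where $\rho=o(1)$. Then discard the at most $2\sqrt\rho\,n$ vertices that lost more than $\sqrt\rho\,n$ edges. We obtain a subgraph $G'$ with $n-o(n)$ vertices and minimum degree $k-o(n)$, which has no closed walk of odd length at most $2\ell+1$. After passing to a further subsequence, one of the following two cases holds for all $n$.

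\subsubsection{The case when $G'$ is bipartite}
Let $X\cup Y$ be a maximum cut of $G$, with inner graph $H$. In this case $r\le D=o(n^2)$. Put $\eta=(2D/n^2)^{1/3}=o(1)$ and $U=\{v:d_H(v)>\eta n\}$. Then $|U|\le\frac{2D}{\eta n}=\eta^2n$, so $U$ spans at most $\frac12|U|^2\le\eta D$ edges. Hence at least $(1-\eta)r$ edges of $H$ have an end outside $U$.

Let $F$ be the bipartite subgraph of $G$ between $X\setminus U$ and $Y\setminus U$. By \eqref{eq:balance}, the sizes of $X$ and $Y$ differ by at most $D/r=O(\eta n)$, so Lemma~\ref{lem:walks} applies to $F$.

Let $uv$ be an edge of $H$ with $u\notin U$. The vertex $v$ has at least $r$ neighbors on the other side of the cut. Choose a set $S$ of $\lfloor r-\eta n\rfloor$ of them outside $U$. With $\Delta=\Delta(\overline F)\le p+O(\eta n)$, we have
\[
\sum_{y\in S}\overline W_L(u,y)\le\min\{\Delta^L,\ |S|\Delta^{L-1}\}\le p^{L-1}\min\{p,r\}+O(\eta n^L).
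\]
By Lemma~\ref{lem:walks}, there are at least $\lambda-O(\eta n^L)$ walks of length $L$ from $u$ to $S$ in $F$. Only $O(n^{L-1})$ of them repeat a vertex or visit $v$. Each of the others forms, together with $v$, a $(2\ell+1)$-cycle whose only edge in $H$ is $uv$. So $G$ has at least $(1-\eta)r(\lambda-o(n^L))=\Lambda-o(n^{2\ell})$ such cycles, a contradiction.

\subsubsection{The case when $G'$ is not bipartite}
The Andr\'asfai--Erd\H{o}s--S\'os theorem gives $\kappa\le\frac2{2\ell+3}$. As $\kappa>\frac14$, this forces $\ell=2$, and then $\kappa=\frac27$ because $k>\frac{2n}7$. Thus $\Lambda=r^3(4k-n)=r^4+o(n^4)$. Since $\frac27>\frac29$, the same theorem shows that $G'$ contains a cycle $C=v_1v_2\cdots v_7$. Indices are taken modulo $7$. Two vertices of $C$ at distance $1$ or $3$ are joined by a walk of length $3$ in $C$. Two vertices at distance $0$, $2$ or $3$ are joined by a walk of length $4$ in $C$.

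Recall that $G'$ has no closed walk of length $5$. So any two $G'$-neighbors on $C$ of a vertex are at distance $2$ on $C$, and each vertex has at most two such neighbors. The $G'$-degrees of $v_1,\dots,v_7$ sum to $2n-o(n)$. Hence the disjoint sets $V_i=N_{G'}(v_{i-1})\cap N_{G'}(v_{i+1})$ cover all but $o(n)$ vertices. Considering $N_{G'}(v_i)$, we get $|V_{i-1}|+|V_{i+1}|=k+o(n)$ for each $i$. As $7$ is odd, it follows that $|V_i|=r+o(n)$. An edge of $G'$ between $V_i$ and $V_j$ with $j\ne i\pm1$ would create a closed walk of length $5$. Therefore
\begin{equation}\label{eq:blowup}
\text{each vertex of $V_i$ is adjacent to all but $o(n)$ vertices of $V_{i-1}\cup V_{i+1}$.}
\end{equation}

We return to $G$ and fix a small $\varepsilon>0$. Enlarge the sets $V_i$ to disjoint sets $V_i^+$ as follows. If an uncovered vertex is adjacent to all but at most $\varepsilon n$ vertices of $V_{i-1}\cup V_{i+1}$ for some $i$, add it to $V_i^+$ for one such $i$. Let $U$ be the set of vertices that remain uncovered.

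We first show that $U$ is small. For $u\in U$, let $I$ be the set of indices $i$ with $|N_G(u)\cap V_i|\ge\varepsilon n/10$. If $I\subseteq\{i-1,i+1\}$ for some $i$, then $u$ has at least $k-\varepsilon n/2-o(n)$ neighbors in $V_{i-1}\cup V_{i+1}$, contrary to $u\in U$. So $I$ contains two indices at distance $1$ or $3$. Following a walk of length $3$ between them and using \eqref{eq:blowup}, we find $\Omega(\varepsilon^2n^4)$ five-cycles that meet $U$ only in $u$. As $G$ has $O(n^4)$ five-cycles, $|U|$ is bounded in terms of $\varepsilon$.

Call an edge of $G-U$ \emph{bad} if it does not join $V_i^+$ to $V_{i+1}^+$ for any $i$. Let $m$ be the number of bad edges, and let $m_i$ be the number of ends of bad edges in $V_i^+$, counted with multiplicity. By regularity,
\[
m_i\ge|V_i^+|\big(k-|V_{i-1}^+|-|V_{i+1}^+|\big)-e(U,V_i^+).
\]
Put $\omega=\min_i|V_i^+|=r+o(n)$. Dividing by $|V_i^+|$ and summing over $i$, we obtain
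\[
\frac{2m}\omega\ge\sum_{i=1}^7\frac{m_i}{|V_i^+|}\ge7k-2(n-|U|)-\frac{k|U|}\omega=7k-2n-o(1).
\]
Now $7k-2n$ is a positive even integer, so $m\ge r-o(n)$.

The classes containing the ends of a bad edge are joined by a walk of length $4$ in $C$. Choose the three interior vertices of a path from the sets $V_i$ along this walk, with the middle vertex chosen last. By \eqref{eq:blowup} and the definition of $V_i^+$, this gives at least $(r-\varepsilon n-o(n))^2(r-o(n))$ five-cycles in which the given edge is the only bad one. So $G$ has at least $r^4-O(\varepsilon n^4)-o(n^4)$ five-cycles. This is a contradiction when $\varepsilon$ is small enough in terms of $\gamma$, and Theorem~\ref{thm:cycles} follows.\qed

\section{Concluding remarks}
Theorem~\ref{thm:main} also bears on the largest number of triangles in a regular graph. Let $d$ and $k$ be even with $\frac{2(d+1)}3<k\le d$, and put $n=d+1+k$. Then $\frac{2n}5<k<\frac n2$, and Goodman's identity \cite{Goodman} gives $T(G)+T(\overline G)=\binom n3-\frac{ndk}2$ for every $d$-regular graph $G$ on $n$ vertices, where $\overline G$ is now the ordinary complement. Hence the maximum of $T(G)$ is
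\[
\binom n3-\frac{ndk}2-\frac k4(2k-d-2),
\]
and it is attained exactly when $\overline G\in\dG(n,k)$. So the lower bound of \cite[Theorem 1.2]{CGLTY} is exact for all orders $n\le2d+1$ to which it applies.

For longer odd cycles our answer is asymptotic, and the exact value of $t_{2\ell+1}(n,k)$ asked for in \cite{HHMX} remains open. When $\ell\ge3$ and $\frac{2n}{2\ell+3}<k<\frac n4$, our construction gives $t_{2\ell+1}(n,k)=O(n^{2\ell-1})$, but we have not determined the order of magnitude.

\end{document}
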